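\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\clie}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathscr{A}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
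\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\numberwithin{equation}{subsection}

\title{Sub-principal homomorphisms over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $G$ be any reductive group over any field $F$ of characteristic
  $p>0$, and let $u \in G(F)$ have order $p$. We show that $u$ is the
  image of the standard unipotent matrix under an $F$-homomorphism
  $\SL_2 \to G$ if and only if $u$ lies in the unipotent radical of an
  $F$-parabolic subgroup and, when $p=3$, avoids one well-known class
  in each factor of type $G_2$. Previous results required either a
  good prime or a finite or algebraically closed field.

  The homomorphism we construct lifts to characteristic 0. Over a
  perfect field it is characterized up to conjugacy by having weights
  less than $2p$ on $\Lie(G)$; this extends a theorem of Seitz to bad
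  primes. Over an imperfect field the weight $2p$ can be unavoidable,
  and conjugacy can fail. The construction uses no classification of
  unipotent classes in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected reductive group over a field $F$ of
characteristic $p>0$, let $\glie$ be its Lie algebra, and let $k$ be
an algebraic closure of $F$. A homomorphism $\phi:\SL_{2/F} \to G$
determines
\begin{equation*}
  u_\phi = \phi\begin{pmatrix} 1&1\\0&1 \end{pmatrix}, \qquad
  X_\phi = d\phi\begin{pmatrix} 0&1\\0&0 \end{pmatrix}, \qquad
  \lambda_\phi(t) = \phi\begin{pmatrix} t&0\\0&t^{-1} \end{pmatrix},
\end{equation*}
with $u_\phi^p=1$ and $X_\phi^{[p]}=0$. Our purpose is to decide which
elements arise in this way, with no hypothesis on $G$, $F$ or $p$.

There are two obstructions. Call an element of $G(F)$, respectively of
$\glie$, \emph{$F$-unstable} if it lies in the unipotent radical of an
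$F$-parabolic subgroup, respectively in the Lie algebra of such a
radical. Call it \emph{exceptional} if $p=3$ and its component in some
simple factor of $G_{/k}$ of type $G_2$ is conjugate to
\begin{equation*}
  x_{2a+b}(1)\,x_{3a+2b}(1), \quad \text{respectively} \quad
  E_{2a+b}+E_{3a+2b}.
\end{equation*}
Here $a$ and $b$ are the short and long simple roots, and the
$x_\alpha$ and $E_\alpha$ are root homomorphisms and root vectors.

\begin{theorem}
  \label{theorem:existence}
  Let $u \in G(F)$ satisfy $u^p=1$. There is a homomorphism
  $\phi:\SL_{2/F} \to G$ with $u_\phi=u$ if and only if $u$ is
  $F$-unstable and not exceptional. Likewise, an element $X \in \glie$
  with $X^{[p]}=0$ has the form $X_\phi$ if and only if it is
  $F$-unstable and not exceptional.
\end{theorem}

Instability is automatic when $F$ is perfect (Proposition
\ref{prop:kempf}). By a theorem of Gille \cite{Gi02}, it is also
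automatic for unipotent elements when $G$ is semisimple and simply
connected and $[F:F^p] \le p$. Thus every non-exceptional element of
order $p$ in a simply connected group over a local or global function
field comes from $\SL_2$ over that field.

For good $p$ and $F$ algebraically closed or finite, the existence of
an $A_1$-overgroup of $u$ is due to Testerman \cite{Tes95}. Proud,
Saxl and Testerman \cite{PST00} treated bad primes over the same
fields by case analysis, and found the exception in $G_2$. McNinch
\cite{M03} gave a proof for good $p$ based on the Bala-Carter theorem
and on a construction of Serre \cite{Ser96}. He then treated arbitrary
ground fields in \cite{M05} for the ``strongly standard'' groups; this
hypothesis excludes all bad primes, and also groups such as $\SL_p$
and $\PGL_p$. For $\mathfrak{sl}_2$-triples over $k$ with $p \ge 3$,
see Stewart and Thomas \cite{ST18}.

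To give a more precise statement, we use the optimal cocharacters of
Kempf, Rousseau and Hesselink, recalled in \S\ref{sub:optimal}. We say
that $\phi$ is \emph{sub-principal} if $\lambda_\phi$ is optimal for
$u_\phi$ \emph{among the cocharacters defined over $F$}. The
\emph{height} of a cocharacter is its largest weight on $\glie$, and
the height of $\phi$ is that of $\lambda_\phi$. We write $U(\lambda)$
for the unipotent radical of the parabolic subgroup attached to
$\lambda$.

\begin{theorem}
  \label{theorem:precise}
  \begin{enumerate}
  \item The homomorphisms in Theorem \ref{theorem:existence} may be
    chosen sub-principal.
  \item A sub-principal homomorphism has height at most $2p$. The
    height is at most $2p-1$ if $F$ is perfect, and at most $2p-2$ if
    $p$ is good. Conversely, every homomorphism of height less than
    $2p$ is sub-principal.
  \item If $\phi$ and $\phi'$ have height less than $2p$, and if
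    $u_\phi=u_{\phi'}$ or $X_\phi=X_{\phi'}$, then $\phi$ and $\phi'$
    are conjugate by a unique element of $U(\lambda_\phi)(F)$.
  \end{enumerate}
\end{theorem}

So over a perfect field, $\phi \mapsto u_\phi$ is a bijection from the
$G(F)$-classes of homomorphisms of height less than $2p$ to the
$G(F)$-classes of non-exceptional $u$ with $u^p=1$. For good $p$ and
$F=k$, the non-trivial sub-principal homomorphisms are the ``good''
ones of Seitz \cite{Sei00}, and their images are the sub-principal
subgroups of \cite{M03}; see \cite{BBMR}. In that case conjugacy is
due to Seitz, and a version over ground fields is in \cite{M05}. The
bound $2p-1$ is attained by a short root $\SL_2$ in $G_2$ when $p=2$.
In \S\ref{sub:example} we show that the height $2p$ occurs, and that
sub-principal homomorphisms with the same $u_\phi$ need not then be
conjugate.

The main theorem of \cite{M03} obtains $\phi$, for good $p$, by
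reduction from a valuation ring in a number field; this accounts for
the labeled diagrams found by Lawther and Testerman \cite{LT99}. (See
\cite{M21} for later work over complete discrete valuation rings.) Such
a lifting exists in general:

\begin{theorem}
  \label{theorem:lifting}
  Let $\A$ be a Noetherian local ring with residue field $F$, let
  $G_{/\A}$ be a reductive group scheme with special fiber $G$, and
  let $\phi:\SL_{2/F} \to G$ be sub-principal. Suppose either that
  $\A$ is Henselian, or that $G_{/\A}$ is split and $\phi$ has height
  less than $2p$. Then $\phi$ lifts to a homomorphism $\SL_{2/\A} \to
  G_{/\A}$.
\end{theorem}

Optimal cocharacters were applied to nilpotent orbits by Premet
\cite{Pr03}, to $\SL_2$-homomorphisms in \cite{M05}, and in bad
characteristic by Clarke and Premet \cite{CP13}; Lemaire \cite{Le22}
studies them for unipotent elements over imperfect fields. We add two
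ingredients. Proposition \ref{prop:extension} extends a homomorphism
from a Borel subgroup of $\SL_2$ by showing that a vector bundle on
$\PP^1$ is trivial. Proposition \ref{prop:height} bounds the height by
a direct study of the infinitesimal centralizer, which need not lie in
the optimal parabolic subalgebra. Apart from the refinement for good
primes, case considerations arise only when $p$ is the ratio of the
squared root lengths in a simple factor. We quote \cite{PST00} for the
fact that the exceptional unipotent class meets no $A_1$-subgroup.

In an appendix, we deduce that in every characteristic there is an
equivariant exponential homeomorphism from $\{X \mid X^{[p]}=0\}$ to
$\{u \mid u^p=1\}$.

\section{Generalities on reductive groups}
\label{sec:generalities}

Unstable elements and homomorphisms from $\SL_2$ involve only the
derived group. So \emph{from now on $G$ is semisimple}; for a
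reductive group, optimality is understood in the derived group. In
this section $F$ may have any characteristic. Let $F_s$ be its
separable closure in $k$. We fix a closed embedding $G \subset \GL(V)$
over $F$, so that $\glie \subset \End(V)$.

Let $B \subset \SL_2$ be the upper triangular subgroup, and put $n(t)
= \left(\begin{smallmatrix} 1&t\\0&1 \end{smallmatrix}\right)$. The
notation $u_\psi$, $X_\psi$, $\lambda_\psi$ makes sense for a
homomorphism $\psi:B \to G$.

\subsection{Cocharacters and filtrations}
\label{sub:filtrations}

A \emph{fractional} cocharacter is a rational multiple of a
cocharacter. For such a $\mu$ and a $G$-module $W$, let $W(i;\mu)$ be
the weight spaces, and put $W(\ge i;\mu) = \bigoplus_{j \ge i}
W(j;\mu)$. We omit the cocharacter from the notation when it is called
$\lambda$. The parabolic subgroup $P(\mu) = L(\mu) \cdot U(\mu)$ is the
scheme-theoretic stabilizer in $G$ of the flag $V(\ge i;\mu)$. Its Lie
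algebra is $\glie(\ge 0;\mu)$, and $L(\mu)$ is the centralizer of
$\mu$.

For $r>0$, let $U_r(\mu)$ be the subgroup generated over $k$ by the
root groups with $\langle \alpha,\mu \rangle \ge r$. On writing an
element of $U(\mu)$ as a product of root elements, one sees that
\begin{equation*}
  g \in U_r(\mu) \iff g-1 \in \End(V)(\ge r;\mu),
\end{equation*}
and that the weight $r$ component of $g-1$ then lies in
$\glie(r;\mu)$. This identifies the successive quotients of the
filtration $U_r(\mu)$ with the vector groups $\glie(r;\mu)$. In
particular, $U_r(\mu)(F) \to \glie(r;\mu)$ is surjective when $\mu$ is
defined over $F$.

For commuting fractional cocharacters, put $(\lambda,\mu) =
\sum_\alpha \langle \alpha,\lambda \rangle \langle \alpha,\mu
\rangle$, the sum being over the roots of a maximal torus containing
both. This is a positive definite form, invariant under automorphisms
of $G$ and under the Galois group. We will also use:
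\begin{equation}
  \label{eq:commute}
  \parbox{0.8\textwidth}{If $\lambda$ and $\nu$ are defined over $F$,
    there are $g \in U(\lambda)(F)$ and $g' \in U(\nu)(F)$ such that
    $g \cdot \lambda$ and $g' \cdot \nu$ commute.}
\end{equation}
Indeed, $P(\lambda) \cap P(\nu)$ contains a maximal torus defined over
$F$, and the Levi $F$-subgroups of an $F$-parabolic are conjugate
under the rational points of its unipotent radical \cite[20.5 and
20.7]{Bor91}.

\subsection{Optimal cocharacters}
\label{sub:optimal}

Let $x$ be an element of $G(F)$ or of $\glie$, and put $\hat x = x-1$
or $\hat x = x$ accordingly. Let $\Lambda_F(x)$ be the set of
fractional cocharacters $\lambda$ defined over $F$ with $\hat x \in
\End(V)(\ge 2;\lambda)$. It is non-empty just when $x$ is
$F$-unstable, and if it contains $\lambda$ then it contains the
$P(\lambda)(F)$-conjugates of $\lambda$. Its elements of least norm
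are called \emph{$F$-optimal} for $x$. For $\lambda \in \Lambda_F(x)$,
the weight 2 component of $\hat x$ is the \emph{leading term} of $x$.
It lies in $\glie(2)$, and it is unchanged when $x$ is conjugated by
$U(\lambda)(F)$.

The next two results are known. We include the short proofs, since we
need them over imperfect fields.

\begin{prop}[Kempf, Rousseau, Hesselink \cite{Ke78,Ro78,He78}]
  \label{prop:kempf}
  Suppose that $x$ is $F_s$-unstable.
  \begin{enumerate}
  \item $F$-optimal cocharacters for $x$ exist, and they are
    $F_s$-optimal. In particular, $x$ is $F$-unstable.
  \item If $\lambda$ is one of them, then $U(\lambda)(F)$ permutes
    them simply transitively. Hence every $F$-automorphism of $G$
    fixing $x$ preserves $P(\lambda)$, and $C_G(x)(F) \subset
    P(\lambda)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  In comparing two $F$-optimal cocharacters, we may suppose by
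  \eqref{eq:commute} that they commute. Their average then lies in
  $\Lambda_F(x)$, and it is shorter unless they are equal. This gives
  (2).

  Fix a maximal torus $T$ over $F_s$. Each element of
  $\Lambda_{F_s}(x)$ is conjugate to a point of a set
  $\Lambda_{F_s}(g \cdot x) \cap X_*(T)_\Q$ with $g \in G(F_s)$. Such a
  set is a rational polyhedron determined by the $T$-weights occurring
  in $g \cdot \hat x$. There are finitely many of these polyhedra, so
  an $F_s$-optimal cocharacter exists. By (2), its parabolic subgroup
  is Galois stable, and so contains a maximal torus defined over $F$.
  Exactly one $F_s$-optimal cocharacter belongs to that torus, and it
  is therefore defined over $F$. This proves (1).
\end{proof}

Let $\lambda$ be a fractional $F$-cocharacter and let $X \in
\glie(2)$. The pair $(\lambda,X)$ is \emph{$F$-semistable} if
$(\lambda,\mu) \ge 0$ for every $F$-cocharacter $\mu$ which commutes
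with $\lambda$ and satisfies $X \in \Lie P(\mu)$.

\begin{lem}[cf. Kirwan \cite{Ki84}, Ness \cite{Ne84}]
  \label{lem:kirwan-ness}
  Let $\lambda \in \Lambda_F(x)$, and let $X$ be the leading term of
  $x$. Then $\lambda$ is $F$-optimal for $x$ if and only if
  $(\lambda,X)$ is $F$-semistable.
\end{lem}

\begin{proof}
  If $\mu$ is as in the definition, then $\lambda+\delta\mu \in
  \Lambda_F(x)$ for small rational $\delta>0$. So optimality gives
  $(\lambda,\mu) \ge 0$.

  Conversely, let $\nu \in \Lambda_F(x)$, choose $g,g'$ as in
  \eqref{eq:commute}, and put $\nu' = g^{-1}g' \cdot \nu$. Then $\nu'$
  commutes with $\lambda$ and lies in $\Lambda_F(g^{-1} \cdot x)$.
  Since $g^{-1} \cdot x$ has leading term $X$, we get $X \in \glie(\ge
  2;\nu')$, whence $X \in \Lie P(\nu'-\lambda)$. Semistability gives
  $(\lambda,\nu'-\lambda) \ge 0$, so $\nu$ is at least as long as
  $\lambda$.
\end{proof}

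Taking $x=X$, we see that an $F$-semistable pair is $F_s$-semistable,
and that
\begin{equation}
  \label{eq:no-points}
  \text{no element $g \ne 1$ of $U(-\lambda)(F)$ centralizes $X$.}
\end{equation}
The lemma also shows that $\phi$ is sub-principal if and only if
$(\lambda_\phi,X_\phi)$ is $F$-semistable, since $X_\phi$ is the
leading term of $u_\phi$.

\subsection{Comparison with characteristic 0}

\begin{lem}
  \label{lem:positivity}
  Let $\phi:\SL_2 \to G$ be a homomorphism, and let $\mu$ be a
  cocharacter commuting with $\lambda_\phi$. If $\phi(B) \subset
  P(\mu)$, then $(\lambda_\phi,\mu) \ge 0$.
\end{lem}

\begin{proof}
  The top exterior power of $\glie(\ge i;\mu)$ is a $B$-stable line in
  the $\SL_2$-module $\bigwedge \glie$, so its weight $d_i$ is
  non-negative. Moreover $d_i=0$ for $|i|$ large. Thus
  $(\lambda_\phi,\mu) = \sum_i i(d_i-d_{i+1}) = \sum_i d_i \ge 0$.
\end{proof}

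A \emph{Dynkin cocharacter} is one which corresponds, by way of the
root datum, to $\lambda_\phi$ for some homomorphism $\phi$ from $\SL_2$
to the split form of $G$ in characteristic 0. A dominant Dynkin
cocharacter takes values in $\{0,1,2\}$ on the simple roots
\cite[\S5.6]{Car93}. For $F=k$, the following is due to Clarke and
Premet \cite{CP13}.

\begin{prop}
  \label{prop:dynkin}
  If $F$ has characteristic $p$ and $(\lambda,X)$ is $F$-semistable,
  then $\lambda$ is a Dynkin cocharacter. In particular, it is
  integral.
\end{prop}

\begin{proof}
  We may suppose $F=F_s$. Let $\A$ be a discrete valuation ring with
  residue field $F$ and fraction field $K$ of characteristic 0. Take
  the split model $G_{/\A}$, with a maximal torus $T$ such that
  $\lambda \in X_*(T)_\Q$. Write $L=L(\lambda)$, and lift $X$ to
  $\tilde X \in \glie_\A(2)$.

  We claim that $(\lambda,\tilde X)$ is $K$-semistable. Let $\mu$ be a
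  $K$-cocharacter of $L$ with $\tilde X \in \Lie P(\mu)$, and write
  $\mu = l \cdot \mu_0$ with $l \in L(K)$ and $\mu_0 \in X_*(T)$. By
  the Iwasawa decomposition, $l \in l_0 P(\mu_0)(K)$ for some $l_0 \in
  L(\A)$. Then $\Ad(l_0^{-1}) \tilde X \in \Lie P(\mu_0)$. Reducing
  this relation to $F$ gives $(\lambda,\mu) = (\lambda,\mu_0) \ge 0$,
  as claimed.

  The Jacobson-Morozov theorem gives $\phi$ over $K$ with $X_\phi =
  \tilde X$. Since $\phi(n(t)) = \exp(t\tilde X)$, Lemma
  \ref{lem:positivity} shows that $(\lambda_\phi,\tilde X)$ is
  $K$-semistable as well. So $\lambda$ and $\lambda_\phi$ are both
  $K$-optimal for $\tilde X$, and hence are conjugate.
\end{proof}

\section{The main result}
\label{sec:main}

From now on, $F$ has characteristic $p>0$, and $h$ denotes the height
of $\lambda$.

\subsection{Exponentials}
\label{sub:exponentials}

In this subsection we work with the split group over $\Zp$ and a
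cocharacter $\lambda$ of its split maximal torus. Order the roots of
$U=U(\lambda)$ so that $\langle \alpha,\lambda \rangle$ is
non-decreasing, and define coordinates on $U$ by $g = \prod
x_\alpha(c_\alpha(g))$. Grade $\Zp[U]$ by giving $c_\alpha$ the degree
$\langle \alpha,\lambda \rangle$. For $X \in \glie(i)$ with $i>0$, the
left invariant derivation $D_X$ lowers degrees by $i$. Over $\Q$,
Taylor's formula reads
\begin{equation}
  \label{eq:taylor}
  c_\alpha(\exp X) = \sum_{m \ge 1} \frac{(D_X^m c_\alpha)(1)}{m!},
  \qquad X \in \Lie(U).
\end{equation}
The next lemma follows Serre's argument; see \cite[\S2]{Ser96} and
\cite[Prop. 5.1]{Sei00}.

\begin{lem}
  \label{lem:exp}
  If $h<pr$, then $\exp$ extends to a $P(\lambda)$-equivariant
  isomorphism of $\Zp$-schemes $\glie(\ge r) \to U_r(\lambda)$.
\end{lem}

\begin{proof}
  For $X \in \glie(\ge r)$, only the terms with $m<p$ occur in
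  \eqref{eq:taylor}. Moreover, $c_\alpha(\exp X)$ is the
  $\alpha$-coordinate of $X$ plus a polynomial in coordinates of
  smaller degree, so the map is invertible over $\Zp$. Equivariance
  may be checked over $\Q$.
\end{proof}

Now suppose that $h \le 2p$. The group $U_{2p}(\lambda)$ is central in
$U$; let $z:\glie(2p) \to U_{2p}(\lambda)$ be the canonical
isomorphism. For $X \in \glie(2)$, put
\begin{equation*}
  \e(X) = \prod_{0<\langle \alpha,\lambda \rangle<2p}
  x_\alpha(c_\alpha(\exp X)), \qquad
  \pi(X) = \sum_{\langle \alpha,\lambda \rangle=2p}
  (D_X^p c_\alpha)(1)\,E_\alpha .
\end{equation*}
Both maps are defined over $\Zp$, and $\exp X = \e(X)z(\pi(X)/p!)$
over $\Q$. In characteristic $p$ we have $\pi(X)=X^{[p]}$.

\begin{lem}
  \label{lem:borel-homs}
  Suppose that $h \le 2p$, and let $\A$ be a $\Zp$-algebra. The rule
  \begin{equation*}
    \psi(n(t)) = \e(tX)\,z(t^pZ)
  \end{equation*}
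  gives a bijection between the pairs $(X,Z) \in \glie_\A(2) \times
  \glie_\A(2p)$ with $\pi(X)=p!\,Z$ and the homomorphisms $\psi:B_{/\A}
  \to G_{/\A}$ with $\lambda_\psi=\lambda$. Moreover, $X_\psi=X$.
\end{lem}

\begin{proof}
  The polynomial $C(s,t) = ((s+t)^p-s^p-t^p)/p!$ has coefficients in
  $\Zp$. The identity
  \begin{equation*}
    \e(sX)\,\e(tX) = \e((s+t)X)\,z(C(s,t)\pi(X))
  \end{equation*}
  holds over $\Q$, hence over $\Zp$. So if $\pi(X)=p!\,Z$, the rule
  defines a homomorphism $\G_a \to U$. Conjugation by $\lambda(s)$
  replaces $t$ by $s^2t$, so we get a homomorphism on $B$.

  Conversely, let $\psi$ be given, and put $X=X_\psi$. The relation
  $\lambda(s)\psi(n(t))\lambda(s)^{-1} = \psi(n(s^2t))$ shows that
  $\psi(n(t)) \in U$. It also shows that $c_\alpha(\psi(n(t)))$
  vanishes if $\langle \alpha,\lambda \rangle$ is odd, and has the
  form $b_\alpha t^m$ if $\langle \alpha,\lambda \rangle=2m$. Since
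  $\psi$ is a homomorphism, $\frac{d}{dt}f(\psi(n(t))) =
  (D_Xf)(\psi(n(t)))$ for each function $f$ on $U$. Thus $m!\,b_\alpha
  = (D_X^m c_\alpha)(1)$. For $m<p$ these are the coordinates of
  $\e(X)$, and for $m=p$ we get the equation $p!\,Z=\pi(X)$.
\end{proof}

\subsection{From the Borel subgroup to $\SL_2$}

A $B$-module $W$ gives an $\SL_2$-equivariant vector bundle $\LL(W) =
\SL_2 \times^B W$ on $\SL_2/B = \PP^1$, whose fiber at the base point
$o$ is $W$. The $B$-stable line in the natural module has weight 1 and
gives $\OO(-1)$. So the degree of $\LL(W)$ is minus the sum of the
weights of $W$. If $W$ is an $\SL_2$-module, then $\LL(W)$ is trivial.

\begin{lem}
  \label{lem:trivial-bundle}
  Let $\A$ be a Noetherian local ring with residue field $F$, let
  $G_{/\A} \subset \GL(V_\A)$ be a closed semisimple subgroup scheme,
  and let $\psi:B_{/\A} \to G_{/\A}$ be a homomorphism. Then $\psi$
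  has at most one extension to $\SL_{2/\A}$, and it has one if
  $\LL(V_F)$ is a trivial bundle.
\end{lem}

\begin{proof}
  Every $\A$-morphism from $\PP^1_{/\A}$ to an affine $\A$-scheme is
  constant. Applied to $gB \mapsto \phi(g)\phi'(g)^{-1}$, this shows
  that two extensions $\phi$ and $\phi'$ agree.

  If $\LL(V_F)$ is trivial, then $\LL(V_F)(-o)$ has no cohomology. By
  cohomology and base change, neither has $\LL(V_\A)(-o)$. So
  evaluation at $o$ is an isomorphism of $B$-modules $H^0(\LL(V_\A))
  \to V_\A$. The source is an $\SL_2$-module, and so $\psi$ extends to
  $\phi:\SL_{2/\A} \to \GL(V_\A)$. The quotient $\GL(V_\A)/G_{/\A}$ is
  affine because $G_{/\A}$ is reductive \cite[\S\S9.4, 9.7]{Al14}.
  The map from $\PP^1_{/\A}$ to this quotient induced by $\phi$ is
  therefore constant; that is, $\phi$ takes values in $G_{/\A}$.
\end{proof}

\begin{prop}
  \label{prop:extension}
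  Let $\psi:B_{/F} \to G$ be a homomorphism such that
  $(\lambda_\psi,X_\psi)$ is $F$-semistable. Then $\psi$ extends
  uniquely to $\SL_{2/F}$.
\end{prop}

\begin{proof}
  Write $\lambda=\lambda_\psi$. We must show that $\LL(V)$ is trivial,
  and for this we may suppose $F=F_s$. By Grothendieck's theorem
  (\cite{Gr57}; see \cite{Ra83} for positive characteristic), every
  $G$-torsor on $\PP^1_{/k}$ is induced from $\OO(1)$ by a cocharacter
  $\mu$ of $G_{/k}$. Apply this to $\SL_2 \times^B G$. After
  conjugating $\mu$, we obtain for each $G$-module $W$ an isomorphism
  \begin{equation}
    \label{eq:splitting}
    \LL(W_k) \simeq \bigoplus_i W_k(i;\mu) \otimes \OO(i)
  \end{equation}
  which is the identity on the fiber at $o$.

  The sum of the terms of index at least $i$ in \eqref{eq:splitting}
  is the image of the natural map $H^0(\LL(W_k)(-i)) \otimes \OO(i)
  \to \LL(W_k)$. This subbundle is therefore defined over $F$ and
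  stable under $\SL_2$. So its fiber $W_k(\ge i;\mu)$ is defined over
  $F$ and stable under $B$, and the subbundle is $\LL(W_k(\ge
  i;\mu))$.

  Taking $W=V$, we see that $P(\mu)$ is defined over $F$ and contains
  $\psi(B)$. Choose a maximal $F$-torus of $P(\mu)$ containing the
  image of $\lambda$; it is split. Conjugating $\mu$ by $P(\mu)(k)$
  does not change the filtrations, so we may suppose that $\mu$ lies
  in this torus. Now $\mu$ is defined over $F$ and commutes with
  $\lambda$, and $X_\psi \in \Lie P(\mu)$. Hence $(\lambda,\mu) \ge
  0$.

  Next take $W=\glie$. The bundle attached to $\glie(\ge
  i;\mu)/\glie(\ge i+1;\mu)$ has degree $i \dim \glie(i;\mu)$, so the
  weights of $\lambda$ on $\glie(i;\mu)$ add up to $-i \dim
  \glie(i;\mu)$. Thus $(\lambda,\mu) = -(\mu,\mu)$. It follows that
  $\mu=0$, and $\LL(V)$ is trivial.
\end{proof}

\subsection{Bounds for the height}

\begin{prop}
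  \label{prop:height}
  Let $(\lambda,X)$ be $F$-semistable, with $X^{[p]}=0$.
  \begin{enumerate}
  \item $\ad(X)$ is injective on $\glie(-j)$ for all $j \ge 3$, and $h
    \le 2p$.
  \item If $F$ is perfect, then $h \le 2p-1$.
  \item If $p$ is good, then $h \le 2p-2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  We may suppose that $F=F_s$ and $G \ne 1$. By Proposition
  \ref{prop:dynkin}, the weights of $\lambda$ are integers. Let $\clie
  = \ker \ad(X)$, and let $j \in \Z$ be maximal with $\clie(-j) \ne
  0$. The last non-zero term of a sequence $W, \ad(X)W, \ad(X)^2W,
  \dots$ lies in $\clie$. Therefore
  \begin{equation}
    \label{eq:string}
    0 \ne W \in \glie(-m) \ \text{and}\ \ad(X)^rW=0
    \quad \Longrightarrow \quad m \le j+2(r-1).
  \end{equation}
  Since $\ad(X)^p=0$, this gives $h \le j+2(p-1)$. We will use the
  following identity in $\End(V)$, valid in characteristic $p$:
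  \begin{equation}
    \label{eq:derivative}
    \sum_{i=0}^{p-1} X^i W X^{p-1-i} = \ad(X)^{p-1}W.
  \end{equation}

  For (1), it is enough to show that $j \le 2$. Suppose that $j \ge
  3$. Then $h<pj$, so Lemma \ref{lem:exp} applies to $U_j(-\lambda)$.
  Choose $0 \ne Z \in \clie(-j)$, and write
  \begin{equation*}
    \Ad(\exp tZ)X = X + \sum_{m \ge 1} t^m W_m, \qquad W_m \in
    \glie(2-mj).
  \end{equation*}
  The identity $m!\,W_m = \ad(Z)^mX$ holds over $\Zp$, so $W_m=0$ for
  $m<p$. By \eqref{eq:no-points}, some $W_m$ is non-zero; let $m \ge
  p$ be the least such index. The $p$-th power of $\Ad(\exp tZ)X$ is
  zero. By \eqref{eq:derivative}, its coefficient of $t^m$ is
  $\ad(X)^{p-1}W_m$. Now \eqref{eq:string} gives
  \begin{equation*}
    pj-2 \le mj-2 \le j+2(p-2).
  \end{equation*}
  This says that $j \le 2$, a contradiction.

  For (2) we have $F=k$. Suppose that $h=2p$. By (1) and
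  \eqref{eq:string}, $\ad(X)^{p-1}$ is injective on $\glie(-2p)$, and
  $\ad(X)^{p-2}$ is injective on $\glie(2-2p)$. Let $N$ be the kernel
  of $\ad(X)^{p-1}$ on $\glie(2-2p)$. Then $\ad(X)^{p-2}$ embeds $N$ in
  $\clie(-2)$.

  Let $\e$ and $z$ be the maps of \S\ref{sub:exponentials} for
  $-\lambda$. For $(Z,Z') \in \clie(-2) \times \glie(-2p)$, put
  $g=\e(Z)z(Z')$. For $0<m<p$, the component of $\Ad(g)X$ of weight
  $2-2m$ is $\ad(Z)^mX/m!=0$. Thus
  \begin{equation*}
    \Ad(g)X = X+W+W', \qquad W \in \glie(2-2p), \quad W' \in
    \glie(-2p).
  \end{equation*}
  In the expansion of $(X+W+W')^p=0$, a monomial having two or more
  factors from $\{W,W'\}$ has weight at most $-2p$. The components of
  weights $0$ and $-2$ therefore give $\ad(X)^{p-1}W =
  \ad(X)^{p-1}W'=0$. So $W'=0$ and $W \in N$. We obtain a morphism
  \begin{equation*}
    \clie(-2) \times \glie(-2p) \to N, \qquad (Z,Z') \mapsto W,
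  \end{equation*}
  which sends 0 to 0, and whose source has larger dimension than its
  target. Since $F$ is algebraically closed, the fiber over 0 has a
  non-zero rational point. This contradicts \eqref{eq:no-points}.

  For (3), which is well known, let $G'$ be a split group with the
  same root system as $G$ which is a product of general linear groups
  and of simply connected simple groups not of type $A$. View $\lambda$
  and $X$ in $G'$ and $\Lie(G')$. The centralizer $C_{G'}(X)$ is
  smooth \cite[I.5.2 and I.5.6]{SS70}, so its $F$-points are dense.
  They act on $G$ by $F$-automorphisms fixing $X$, and so they lie in
  the parabolic subgroup of $\lambda$ by Proposition \ref{prop:kempf}.
  Thus $j \le 0$ for $\Lie(G')$, and $h \le 2p-2$.
\end{proof}

\subsection{The image of $\ad(X)$}

Say that $\lambda$ is \emph{critical} if $p=3$ and $\lambda$ has
height 3 on some simple factor of $G_{/k}$ of type $G_2$.

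\begin{lem}
  \label{lem:surjective}
  Let $(\lambda,X)$ be $F$-semistable, with $X^{[p]}=0$. Then
  $[X,\glie(m-2)]=\glie(m)$ for all $m \ge 4$, and also for $m=3$ if
  $\lambda$ is not critical.
\end{lem}

\begin{proof}
  We may suppose $F=F_s$, and we may change $G$ by central isogenies.
  Fix a maximal torus containing the image of $\lambda$. Let $H$ be a
  simple factor either of $G$, or of the reductive subgroup of maximal
  rank whose roots are those of even $\lambda$-weight. Let $\lambda'$
  be the orthogonal projection of $\lambda$ on the span of the coroots
  of $H$, and let $X'$ be the component of $X$ in $\Lie(H)$. Then $H$
  centralizes $\lambda-\lambda'$ and $X-X'$, and our form restricts to
  a positive multiple of the form for $H$. So $(\lambda',X')$ is
  $F$-semistable for $H$, and $X'^{[p]}=0$. In particular, we may
  suppose $G$ to be simple. Let $d \in \{1,2,3\}$ be the ratio of its
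  squared root lengths.

  Suppose that $p \ne d$. A suitable multiple of the Killing form over
  $\Q$ pairs $E_\alpha$ with $E_{-\alpha}$ to give $\pm 1$ or $\pm d$.
  It induces perfect pairings of $\glie(i)$ with $\glie(-i)$ over $F$
  for $i \ne 0$. For $m \ge 3$, the transpose of $\ad(X):\glie(m-2)
  \to \glie(m)$ is thus $-\ad(X):\glie(-m) \to \glie(2-m)$, which is
  injective by Proposition \ref{prop:height}(1).

  Now suppose that $p=d$. Since $h \le 2p$, Lemma \ref{lem:borel-homs}
  and Proposition \ref{prop:extension} give $\phi$ with
  $\lambda_\phi=\lambda$ and $X_\phi=X$. Put $Y = d\phi
  \left(\begin{smallmatrix} 0&0\\1&0 \end{smallmatrix}\right)$. If $m
  \ge h-1$ and $W \in \glie(m)$, then $[X,[Y,W]]=mW$. So the assertion
  holds whenever $m \ge h-1$ and $p \nmid m$. This settles type $G_2$:
  its Dynkin cocharacters have heights $0,2,3,4,10$, and the one of
  height 4 has only even weights \cite[\S13.1]{Car93}.

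  For $p=2$, only the case $m=h=4$ remains. By the first two
  paragraphs, we may suppose that $\lambda$ has even weights on
  $\glie$ and that $G$ has type $B$, $C$ or $F_4$.

  Let $G$ be $\Symp(M)$ or $\SO(M)$, with bilinear form $\beta$. We
  claim that the $\lambda$-weights on a graded, $X$-stable, totally
  singular subspace $S \subset M$ have non-negative sum. Indeed, the
  stabilizer of $S$ is $P(\mu)$, where $\mu$ commutes with $\lambda$
  and has weights $1,0,-1$ on $S$, $S^\perp/S$, $M/S^\perp$. We have
  $X \in \Lie P(\mu)$, and $(\lambda,\mu)$ is a positive multiple of
  the sum in question.

  \emph{Type $C$.} The lowest weight of $M$ is $-2$, and $X^2=0$ on
  $M$. For $0 \ne v \in M(-2)$, the span of $v$ and $Xv$ contradicts
  the claim. So this case does not occur.

  \emph{Type $B$.} The two largest weights of $M$ are even, have sum
  4, and differ by at most 2 (Proposition \ref{prop:dynkin}). So the
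  weights of $M$ are $0$ and $\pm 2$. Write $w \wedge y$ for the
  operator $v \mapsto \beta(v,w)y+\beta(v,y)w$. Then $\glie(2) = M(2)
  \wedge M(0)$ and $\glie(4) = \bigwedge^2 M(2)$. Let $X = \sum w_i
  \wedge y_i$, where $(w_i)$ is a basis of $M(2)$. By the claim, $X$ is
  injective on $M(-2)$, so the $y_i$ are linearly independent. For $w
  \in M(2)$ and $y \in M(0)$ we have
  \begin{equation*}
    [X,w \wedge y] = \Bigl(\sum_i \beta(y_i,y)w_i\Bigr) \wedge w.
  \end{equation*}
  Since the radical of $\beta$ is a line, the vectors in parentheses
  fill a subspace of codimension at most 1 in $M(2)$. These brackets
  therefore span $\glie(4)$.

  \emph{Type $F_4$.} Use the coordinates of \cite[Planche VIII]{Bou68},
  and take $\lambda$ dominant. The highest root is $\theta =
  2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$, so $\lambda$ is
  $2(\epsilon_1+\epsilon_2)$ or $4\epsilon_1$. In either case every
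  coroot is shorter than $\lambda$. As $\lambda$ is $F$-optimal for
  $X$, no $G(F)$-conjugate of $X$ is a multiple of a root vector.

  In the first case, $\glie(4)=FE_\theta$. The six short root vectors
  in $\glie(2)$ span the natural module for the derived group
  $\Symp_6$ of $L(\lambda)$, and $\Symp_6(F)$ is transitive on its
  non-zero vectors. So $X$ involves some long root $\alpha$, and then
  $[X,E_{\theta-\alpha}] \ne 0$.

  In the second case, $\glie(2)$ is the spin module for the derived
  group $\Spin_7$ of $L(\lambda)$, with the eight weights
  $\frac12(\epsilon_1 \pm \epsilon_2 \pm \epsilon_3 \pm \epsilon_4)$.
  The coefficient of $E_{\epsilon_1}$ in $(\sum t_\alpha
  E_\alpha)^{[2]}$ is the non-degenerate quadratic form $q = \sum
  t_\alpha t_{\epsilon_1-\alpha}$, summed over the four pairs
  $\{\alpha,\epsilon_1-\alpha\}$. The orbit of the highest weight line
  is a flag variety of $\Spin_7$ of dimension 6, and $q$ vanishes on
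  it. So it is the whole quadric $q=0$. Since $q(X)=0$, and since
  $\Spin_7(F)$ is transitive on the $F$-points of a flag variety, $X$
  is conjugate to a multiple of a root vector. So this case does not
  occur.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
  \label{theorem:main}
  Let $(\lambda,X)$ be $F$-semistable, with $X^{[p]}=0$. Let $\Phi$ be
  the set of homomorphisms $\phi:\SL_{2/F} \to G$ with
  $\lambda_\phi=\lambda$ and $X_\phi=X$.
  \begin{enumerate}
  \item $\Phi$ is non-empty, and $\glie(2p)$ acts simply transitively
    on it.
  \item Suppose that $\lambda$ is not critical. Then the elements of
    $U_2(\lambda)(F)$ with leading term $X$ form a single orbit under
    $U(\lambda)(F)$. So do the elements of $X+\glie(\ge 3)$.
  \item Let $\A$ be a Noetherian local ring with residue field $F$,
    and let $G_{/\A}$ and $\lambda_{/\A}$ be a semisimple group scheme
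    and a cocharacter which lift $G$ and $\lambda$. If $h<2p$, or if
    $\A$ is Henselian, then each $\phi \in \Phi$ lifts to a
    homomorphism $\SL_{2/\A} \to G_{/\A}$ with cocharacter
    $\lambda_{/\A}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Propositions \ref{prop:dynkin} and \ref{prop:height}, $\lambda$ is
  a cocharacter and $h \le 2p$. By Proposition \ref{prop:extension},
  restriction identifies $\Phi$ with the set of $\psi:B_{/F} \to G$
  having $\lambda_\psi=\lambda$ and $X_\psi=X$. An element $Z \in
  \glie(2p)$ acts on this set by multiplying $\psi(n(t))$ by
  $z(t^pZ)$. Over $F_s$, Lemma \ref{lem:borel-homs} shows that the set
  is non-empty and that the action is simply transitive. The action is
  Galois equivariant, so (1) follows from the additive form of
  Hilbert's Theorem 90.

  For (2), let $x$ and $x'$ be two elements of the same kind with
  leading term $X$, and suppose that $x-x' \in \End(V)(\ge m)$; this
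  holds for $m=3$. The weight $m$ component $W$ of $x-x'$ lies in
  $\glie(m)$. (In the group case, it is also that of $x'^{-1}x-1$.) By
  Lemma \ref{lem:surjective}, $W=[X,Y]$ for some $Y \in \glie(m-2)$.
  Choose $g \in U_{m-2}(\lambda)(F)$ mapping to $Y$. Then
  \begin{equation*}
    gxg^{-1}-x = [g-1,\hat x]\,g^{-1} \equiv [Y,X] = -W
    \pmod{\End(V)(\ge m+1)}.
  \end{equation*}
  So $gxg^{-1}-x' \in \End(V)(\ge m+1)$, and (2) follows by induction.

  For (3), let $\HH$ be the functor on $\A$-algebras of homomorphisms
  $B \to G$ with cocharacter $\lambda_{/\A}$. \'Etale locally,
  $\lambda_{/\A}$ lies in a split maximal torus, and Lemma
  \ref{lem:borel-homs} identifies $\HH$ with the subscheme
  $\pi(X)=p!\,Z$ of $\glie_\A(2) \times \glie_\A(2p)$. By descent,
  $\HH$ is an affine $\A$-scheme. If $h<2p$, then $\psi \mapsto X_\psi$
  identifies it with the affine space $\glie_\A(2)$. In general,
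  \eqref{eq:derivative} shows that the differential of $\pi$ at our
  element $X$ is $\ad(X)^{p-1}:\glie(2) \to \glie(2p)$. This is
  surjective by Lemma \ref{lem:surjective}, so $\HH$ is smooth over
  $\A$ at the point $\phi_{\mid B}$.

  Under either hypothesis, $\phi_{\mid B}$ therefore lifts to some
  $\psi \in \HH(\A)$. The semisimple group scheme $G_{/\A}$ has a
  closed embedding in some $\GL(V_\A)$ \cite[\S3]{Th87}. The bundle
  $\LL(V_F)$ is trivial, since $V_F$ is an $\SL_2$-module via $\phi$.
  By Lemma \ref{lem:trivial-bundle}, $\psi$ extends to $\SL_{2/\A}$,
  and by uniqueness the special fiber of the extension is $\phi$.
\end{proof}

\section{Deducing Theorems \ref{theorem:existence},
  \ref{theorem:precise} and \ref{theorem:lifting} from Theorem
  \ref{theorem:main}}
\label{sec:deductions}

\begin{proof}[Proof of Theorem \ref{theorem:existence} and Theorem
  \ref{theorem:precise}(1)]
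  Let $x$ be the given element of $G(F)$ or $\glie$, so that $\hat
  x^p=0$. Suppose that $x$ is $F$-unstable and not exceptional. Let
  $\lambda$ be $F$-optimal for $x$, and let $X$ now denote the leading
  term of $x$. The pair $(\lambda,X)$ is $F$-semistable by Lemma
  \ref{lem:kirwan-ness}, and $X^{[p]}$ vanishes because it is the
  weight $2p$ component of $\hat x^p$. Theorem \ref{theorem:main}(1)
  gives a sub-principal $\phi$ with $\lambda_\phi=\lambda$ and
  $X_\phi=X$. Write $x_\phi$ for $u_\phi$ or $X_\phi$, according to the
  kind of $x$. If $\lambda$ is not critical, then $x$ and $x_\phi$ are
  $G(F)$-conjugate by Theorem \ref{theorem:main}(2), and we are done.

  The factors of type $G_2$ on which $\lambda$ has height 3 generate a
  normal $F$-subgroup with trivial center, hence a direct factor of
  $G$. So it remains to treat the case where $p=3$ and all simple
  factors are of this sort. Consider one factor over $k$. For a
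  suitable maximal torus, $\lambda$ is the coroot of $\gamma=2a+b$.
  Then $\glie(2)=kE_\gamma$, and $\glie(3)$ is spanned by $E_{3a+b}$
  and $E_{3a+2b}$. The component of $x_\phi$ is $x_\gamma(s)$ or
  $sE_\gamma$, with $s \ne 0$. The component of $x$ differs from it by
  an element $v$ of $U_3(\lambda) \simeq \glie(3)$. We can scale $s$ to
  1 using $\lambda$. The derived group of $L(\lambda)$ centralizes the
  root group of $\gamma$ and is transitive on the non-zero vectors of
  $\glie(3)$. So if $v$ were non-trivial, $x$ would be exceptional.
  Hence $x=x_\phi$.

  Conversely, for any $\phi$ the cocharacter $\lambda_\phi$ shows that
  $u_\phi$ and $X_\phi$ are $F$-unstable. To see that they are not
  exceptional, we may suppose that $F=k$, $p=3$ and $G=G_2$. By
  \cite{PST00}, there is a class of elements of order 3, there denoted
  $A_1^{(3)}$, which meets no subgroup of type $A_1$. By what we have
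  just proved, it must be the exceptional class. So $u_\phi$ is not
  exceptional.

  Finally, suppose that $X = E_\gamma+E_\theta$ equals $X_\phi$, where
  $\theta=3a+2b$. Then $\ad(X)^2Y=-2X=X$ for some $Y \in \glie$. Grade
  $\glie$ by the coroot of $\gamma$. The weight 1 component of this
  equation shows that $Y$ has no component of weight $-3$, since
  $\ad(E_\gamma)^2$ is injective on $\glie(-3)$. Hence
  $\ad(E_\theta)^2Y \in \glie(\ge 4)=0$. Reducing the equation modulo
  the ideal generated by the short root vectors, we find that
  $E_\theta$ lies in that ideal. But when $p=3$ this ideal contains no
  long root vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:precise}(2) and (3)]
  The bounds in (2) are those of Proposition \ref{prop:height}.
  Conversely, suppose that $\phi$ has height less than $2p$. Over
  $F_s$, Lemma \ref{lem:borel-homs} gives $\phi(n(t)) =
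  \exp(tX_\phi)$. Let $\mu$ commute with $\lambda_\phi$ and satisfy
  $X_\phi \in \Lie P(\mu)$. By the equivariance in Lemma
  \ref{lem:exp}, $\mu(s)\phi(n(t))\mu(s)^{-1}$ has a limit as $s \to
  0$. So $\phi(B) \subset P(\mu)$, and Lemma \ref{lem:positivity}
  shows that $(\lambda_\phi,X_\phi)$ is $F$-semistable.

  For (3), let $x$ be the common value of $u_\phi$ and $u_{\phi'}$, or
  of $X_\phi$ and $X_{\phi'}$. Both $\lambda_\phi$ and
  $\lambda_{\phi'}$ are $F$-optimal for $x$. So there is a unique $g
  \in U(\lambda_\phi)(F)$ with $g \cdot \lambda_{\phi'} =
  \lambda_\phi$. Now $X_{g \cdot \phi'}$ is the leading term of $g
  \cdot x$ with respect to $\lambda_\phi$, and so it equals $X_\phi$.
  Since $\glie(2p;\lambda_\phi)=0$, Theorem \ref{theorem:main}(1) gives
  $g \cdot \phi'=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:lifting}]
  Replace $G_{/\A}$ by its derived group scheme. By Theorem
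  \ref{theorem:main}(3), it is enough to lift $\lambda_\phi$. If $\A$ is
  Henselian, this is possible because the scheme of cocharacters of
  $G_{/\A}$ is smooth \cite[XI, 4.2]{SGA3}. If $G_{/\A}$ is split with
  maximal torus $T$, then $\lambda_\phi$ is $G(F)$-conjugate to an
  element of $X_*(T)$. Moreover $G(\A) \to G(F)$ is surjective, since
  $G(F)$ is generated by $T(F)$ and the root elements.
\end{proof}

\section{Rationality properties}
\label{sec:rationality}

\subsection{The canonical parabolic subgroup}

The \emph{canonical} parabolic subgroup of an unstable element is the
one defined by its $k$-optimal cocharacters. The results over ground
fields in \cite{M03,M05} rest on its rationality. This fails precisely
when the height is $2p$:

\begin{prop}
  \label{prop:canonical}
  Let $x$ be $F$-unstable, with $\hat x^p=0$, and let $\lambda$ be
  $F$-optimal for $x$. The canonical parabolic subgroup of $x$ is
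  defined over $F$ if and only if $h<2p$.
\end{prop}

\begin{proof}
  If it is defined over $F$, it has a maximal torus split over $F_s$,
  and so some $k$-optimal cocharacter is defined over $F_s$. This
  cocharacter is conjugate to $\lambda$ by Proposition
  \ref{prop:kempf}, and has height less than $2p$ by Proposition
  \ref{prop:height}(2). Conversely, suppose that $h<2p$, and let $X$ be
  the leading term of $x$. The homomorphism attached to $(\lambda,X)$
  by Theorem \ref{theorem:main} is sub-principal over $k$, by Theorem
  \ref{theorem:precise}(2). So $(\lambda,X)$ is $k$-semistable, and
  $\lambda$ is $k$-optimal for $x$.
\end{proof}

\subsection{An example of height $2p$}
\label{sub:example}

\begin{prop}
  \label{prop:example}
  Let $F$ be an imperfect field of characteristic 2, and let $G$ be
  the split group $\SO_8$. There is an involution $u \in G(F)$ with
  the following properties.
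  \begin{enumerate}
  \item No $F$-homomorphism $\phi$ with $u_\phi=u$ has height less
    than 4.
  \item The sub-principal $\phi$ with $u_\phi=u$ lie in infinitely
    many $G(F)$-classes.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $G=\SO(M,q)$, and let $\lambda$ have weight spaces $M(-2)$,
  $M(0)$, $M(2)$ of dimensions $2,4,2$. Thus $h=4$ and $\dim
  \glie(4)=1$. Let $c \in F$ be a non-square. As $M(0)$ is a sum of two
  hyperbolic planes, it has orthogonal vectors $y_1,y_2$ with
  $q(y_1)=1$ and $q(y_2)=c$. Let $w_1,w_2$ be a basis of $M(2)$, and
  put $X = w_1 \wedge y_1+w_2 \wedge y_2$, with notation as in the
  proof of Lemma \ref{lem:surjective}. Then $X^2=0$. In suitable
  coordinates, the function $v \mapsto q(Xv)$ on $M(-2)$ is
  $s^2+ct^2$, so it is injective.

  Let $\mu$ be an $F$-cocharacter commuting with $\lambda$, with $X \in
  \Lie P(\mu)$. For $i>0$, the space $M(\ge i;\mu)$ is graded,
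  $X$-stable and totally singular. So it meets $M(-2)$ trivially, and
  the sum $d_i$ of its $\lambda$-weights is non-negative. Since
  $(\lambda,\mu)$ is a positive multiple of $\sum_{i>0} d_i$, the pair
  $(\lambda,X)$ is $F$-semistable.

  By Theorem \ref{theorem:main}(1), we get sub-principal homomorphisms
  $\phi_Z$ for $Z \in \glie(4)$, with $u_{\phi_Z} = u_{\phi_0}+Z$ in
  $\End(M)$. Put $u=u_{\phi_0}$. The $F$-optimal cocharacters for $u$
  have height 4, so (1) follows from Theorem \ref{theorem:precise}(2).

  By Theorem \ref{theorem:main}(2), each $\phi_Z$ has a
  $G(F)$-conjugate $\phi$ with $u_\phi=u$. Suppose that $g \in G(F)$
  conjugates $\phi_Z$ to $\phi_{Z'}$. Then $g$ commutes with $\lambda$
  and $X$, so it preserves the injective function $q(Xv)$ on $M(-2)$.
  Hence $g$ is the identity on $M(-2)$ and on its dual $M(2)$.
  Comparing the components $M(-2) \to M(2)$ of $u_{\phi_Z}$ and
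  $u_{\phi_{Z'}}$, we find $Z=Z'$. As $F$ is infinite, (2) follows.
\end{proof}

\section{Appendix: The exponential map in arbitrary characteristic}
\label{sec:appendix}

Let $F=k$, and put $\NN_p = \{X \in \glie \mid X^{[p]}=0\}$ and $\UU_p
= \{u \in G(k) \mid u^p=1\}$. In good characteristic, canonical
one-parameter subgroups and exponential maps for these varieties were
studied in \cite{Sei00,M05,CLN08,So15}. In bad characteristic the full
nilpotent and unipotent varieties can have different numbers of orbits,
so there is in general no Springer map. Nevertheless:

\begin{theorem}
  \label{theorem:exp}
  For every $p$, there is a unique $G$-equivariant map $\exp:\NN_p \to
  \UU_p$ which restricts to the map of Lemma \ref{lem:exp} on
  $\glie(\ge 2;\lambda)$ for each cocharacter $\lambda$ of height less
  than $2p$. It is a homeomorphism, and $t \mapsto \exp(tX)$ is a
  homomorphism $\G_a \to G$ for each $X \in \NN_p$.
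\end{theorem}

\begin{proof}
  Fix a split maximal torus $T$ over $\Zp$, and let $\Delta$ be the
  finite set of $\lambda \in X_*(T)$ of height less than $2p$. For
  $\lambda \in \Delta$, let $\exp_\lambda:\glie(\ge 2;\lambda) \to
  U_2(\lambda)$ be the isomorphism of Lemma \ref{lem:exp}. The map $t
  \mapsto \exp_\lambda(tX)$ is a homomorphism with tangent vector $X$,
  as one checks over $\Q$. So $\glie(\ge 2;\lambda) \subset \NN_p$ and
  $U_2(\lambda) \subset \UU_p$. Apply Propositions \ref{prop:dynkin}
  and \ref{prop:height}(2) to an optimal cocharacter and the
  corresponding leading term; they show that the conjugates of these
  subsets cover $\NN_p$ and $\UU_p$.

  We claim that $\Ad(g)X \mapsto g\exp_\lambda(X)g^{-1}$ is well
  defined. We must show that $g\exp_\lambda(X)g^{-1} =
  \exp_\mu(\Ad(g)X)$ whenever $\mu \in \Delta$ and $\Ad(g)X \in
  \glie(\ge 2;\mu)$. By the Bruhat decomposition, $g \in
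  P(\mu)\,w\,P(\lambda)$ for some $w \in N_G(T)(\Zp)$. By equivariance,
  and after replacing $\lambda$ by $w \cdot \lambda$, we may suppose
  $g=1$. Now $\glie(\ge 2;\lambda) \cap \glie(\ge 2;\mu)$ is spanned by
  root vectors. The two maps agree on their span over $\Q$, hence over
  $\Zp$ and over $k$. This proves the claim. The same argument applies
  to the inverse maps, since $U_2(\lambda) \cap U_2(\mu)$ is a product
  of root groups. So $\exp$ is an equivariant bijection.

  Finally, the natural maps
  \begin{equation*}
    \coprod_{\lambda \in \Delta} G \times^{P(\lambda)}
    \glie(\ge 2;\lambda) \to \NN_p, \qquad
    \coprod_{\lambda \in \Delta} G \times^{P(\lambda)} U_2(\lambda)
    \to \UU_p
  \end{equation*}
  are proper and surjective, so they are topological quotient maps.
  The $\exp_\lambda$ induce an isomorphism between their sources which
  covers $\exp$. Hence $\exp$ is a homeomorphism.
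\end{proof}

\end{document}
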